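# Brauer characters of Hall subgroups and normal complements in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick and Navarro proved that, for a prime $p$ not dividing $|H|$, a Hall subgroup $H$ of a finite group $G$ has a normal complement if and only if every irreducible $p$-Brauer character of $H$ extends to $G$. We remove the restriction on $p$. For every prime $p$, the subgroup $H$ has a normal complement if and only if its irreducible $p$-Brauer characters extend and it controls the conjugacy of its $p$-elements. The extension property alone gives a normal complement to $H$ over $O_p(H)$, apart from two explicit families of obstructions. Every member of these families is a genuine exception, and there are none for $p=2$.

## 1. Introduction

All groups other than algebraic groups are finite. Let $H$ be a Hall subgroup of $G$ and let $p$ be a prime. We consider three conditions.

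- $(\mathrm E_p)$ Every irreducible $p$-Brauer character of $H$ extends to a $p$-Brauer character of $G$.
- $(\mathrm F_p)$ Any two $p$-elements of $H$ that are conjugate in $G$ are conjugate in $H$.
- $(\mathrm C_p)$ There is $K\trianglelefteq G$ with $G=HK$ and $H\cap K=O_p(H)$.

**Known results.** Suppose that all irreducible complex characters of $H$ extend to $G$. Then $H$ has a normal complement, by Sah [Sa] for solvable $H$ and by Ferguson [Fe] in general. The strongest result of this kind that I know is the following.

**Theorem** (Guralnick–Navarro [GN, Theorem A]). *If $p\nmid |H|$, then $(\mathrm E_p)$ holds if and only if $H$ has a normal complement in $G$.*

Related results for complex characters of Sylow normalizers appear in [I2, Be, CB].

Guralnick and Navarro point out that their theorem fails when $p$ divides $|H|$. It fails for Sylow $p$-subgroups, and less trivially for $\mathsf A_4<\mathsf A_5$ with $p=3$.

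**New results.** Our first theorem holds for all primes, without exceptions.

**Theorem A.** *Let $H$ be a Hall subgroup of $G$ and let $p$ be any prime. Then $H$ has a normal complement in $G$ if and only if $(\mathrm E_p)$ and $(\mathrm F_p)$ hold.*

If $p\nmid|H|$, then $(\mathrm F_p)$ is vacuous and this is the Guralnick–Navarro theorem. If $H$ is a Sylow $p$-subgroup, then $(\mathrm E_p)$ is automatic and this is the classical fusion criterion for $p$-nilpotence.

Our second theorem concerns $(\mathrm E_p)$ alone. The kernels of the irreducible $p$-Brauer characters of $H$ intersect in $O_p(H)$, so the natural conclusion is $(\mathrm C_p)$.

**Definition.** Let $p$ be an odd prime and let $s$ be a power of a prime $q$. The following groups are called *$p$-exceptional*.

- **(I)** $\mathrm{PSL}_2(s)$, where $s\ge4$ and $(s-1)/\gcd(2,s-1)$ is a power of $p$.
- **(II)** $\Gamma(s,r)$, where $r\ne q$ is an odd prime and $(s^r-1)/(s-1)$ is a power of $p$. This is the group of maps $x\mapsto ax^\tau+b$ of $\mathbb F_{s^r}$, where $b\in\mathbb F_{s^r}$, $a$ has norm $1$ over $\mathbb F_s$, and $\tau\in\mathrm{Gal}(\mathbb F_{s^r}/\mathbb F_s)$.

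There are no $2$-exceptional groups. A *subnormal section* is a quotient of a subnormal subgroup. A *$p$-obstruction* for $(G,H)$ is a $p$-exceptional subnormal section $X$ of $G$ such that the primes dividing both $|X|$ and $|H|$ are exactly $p$ and $q$.

**Theorem B.** *Let $H$ be a Hall subgroup of $G$ and let $p$ be any prime. Then $(\mathrm C_p)$ holds if and only if $(\mathrm E_p)$ holds and $(G,H)$ has no $p$-obstruction.*

*No group can be omitted from the list: every $p$-exceptional group has a Hall $\{p,q\}$-subgroup that satisfies $(\mathrm E_p)$ but not $(\mathrm C_p)$.*

**Corollary C.** *Let $H$ be a Hall subgroup of $G$.*

1. *All irreducible $2$-Brauer characters of $H$ extend to $G$ if and only if $G=HK$ for some $K\trianglelefteq G$ with $H\cap K=O_2(H)$.*
2. *If $p\ge5$ and $\gcd(p-1,|G:H|)=1$, then $(\mathrm E_p)$ and $(\mathrm C_p)$ are equivalent.*
3. *Let $p_1\neq p_2$ be any two primes. Then $H$ has a normal complement if and only if $(\mathrm E_{p_1})$ and $(\mathrm E_{p_2})$ hold.*

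For $p\nmid|H|$, the equivalences in Theorems A and B are the Guralnick–Navarro theorem, which we quote. The new case is $p\mid |H|$. Its proof uses the classification of finite simple groups.

## 2. Preliminaries and examples

Fix a set of primes $\pi$ with $p\in\pi$, and put $\sigma=\pi\setminus\{p\}$. Throughout, $H$ is a Hall $\pi$-subgroup of $G$, and $k$ is an algebraically closed field of characteristic $p$. Condition $(\mathrm E_p)$ says that every irreducible $kH$-module extends to $G$.

We use two facts without comment. An integer that is both a $\pi$-number and a $\sigma'$-number is a power of $p$. The length of an orbit of a normal subgroup divides the length of the corresponding orbit of the whole group.

**Lemma 2.1.**

(a) *$(\mathrm E_p)$ implies $(\mathrm F_q)$ for all primes $q\ne p$.*

(b) *$(\mathrm C_p)$ holds if and only if $O^\pi(G)$ is a $\sigma'$-group.*

(c) *$(\mathrm C_p)$ and each $(\mathrm F_q)$ are inherited by subgroups containing $H$, and by the pairs $(G/N,HN/N)$ for $N\trianglelefteq G$.*

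*Proof.* (a) As in [GN, Lemma 2.1], this holds because irreducible Brauer characters separate the $p$-regular classes of $H$.

(b) If $K$ is as in $(\mathrm C_p)$, then $O^\pi(G)\le K$ and $K$ is a $\sigma'$-group. Conversely, $G=HO^\pi(G)$, and we take $K=O_p(H)O^\pi(G)$.

(c) By (b), only the passage of $(\mathrm F_q)$ to quotients, for $q\in\pi$, needs proof. Let $x,y\in H$ be $q$-elements with $x^g\in yN$. The subgroup $\langle y\rangle(H\cap N)$ contains a Sylow $q$-subgroup of $\langle y\rangle N$. Hence $x^{gn}\in H$ for some $n\in N$. Then $x^{gn}=x^h$ for some $h\in H$, and $x^hN=yN$. ∎

**Lemma 2.2.** *If $(\mathrm C_p)$ and $(\mathrm F_p)$ hold, then $H$ has a normal complement.*

*Proof.* We use induction on $|G|$. Let $D=O^\pi(G)$, so that $D=O^p(D)$. Then $P=H\cap D$ is a Sylow $p$-subgroup of $D$, and we must show that $P=1$. Suppose not, and put $Z=Z(P)\trianglelefteq H$. By $(\mathrm F_p)$, the subgroup $Z$ is weakly closed in $P$.

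If $N_G(Z)<G$, then $N_G(Z)$ has a normal $\pi$-complement by induction, so $N_D(Z)$ is $p$-nilpotent. By Grün's second theorem [Go, 7.5.2], $D$ has a nontrivial $p$-quotient, a contradiction.

Hence $Z\trianglelefteq G$, and $D/Z$ is a $\pi'$-group by induction. By $(\mathrm F_p)$, the orbits of $D$ on $Z$ have $\pi$-length, so they are trivial. By Burnside's transfer theorem $D$ is $p$-nilpotent, again a contradiction. ∎

**Lemma 2.3.** *Every $p$-exceptional group $X$ has a Hall $\{p,q\}$-subgroup satisfying $(\mathrm E_p)$ but not $(\mathrm C_p)$. In type (II), we have $p\nmid s-1$ and $r\mid p-1$.*

*Proof.* In type (II), suppose that $p\mid s-1$. Then $(s^r-1)/(s-1)\equiv r\pmod p$, so $r=p$. But $(s^p-1)/(s-1)$ exceeds $p$ and is congruent to $p$ modulo $p^2$, a contradiction. So $s$ has order $r$ modulo $p$.

Let $VP$ be a Borel subgroup in type (I), and the subgroup of maps with $\tau=1$ in type (II). It is a Hall $\{p,q\}$-subgroup of $X$. It is also a Frobenius group, whose kernel $V$ is an elementary abelian $q$-group and whose complement $P$ is a cyclic $p$-group. Since $q$ divides $|O^{\{p,q\}}(X)|$, condition $(\mathrm C_p)$ fails.

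The nontrivial irreducible Brauer characters of $VP$ are the reductions of the characters $\lambda^{VP}$, for $1\ne\lambda\in\mathrm{Irr}(V)$. It suffices to extend these complex characters to $X$.

In type (I), $X$ has an irreducible character of degree $|P|$. Its restriction to $VP$ is faithful, so it equals some $\lambda^{VP}$. For even $s$ there is only one such character. For odd $s$ there are two, and they are complex conjugate because $|VP|$ is odd. So all of them extend.

In type (II), write $\lambda(x)=\psi(\mathrm{Tr}(cx))$, where $\psi$ is a nontrivial additive character of $\mathbb F_s$. Since $\mathbb F_{s^r}^\times=P\times\mathbb F_s^\times$, we may conjugate by $P$ and assume that $c\in\mathbb F_s$. Then $\lambda$ is fixed by the Galois group $R$, so it extends to a character $\mu$ of $VR$. The character $\mu^X$ extends $\lambda^{VP}$. ∎

## 3. Three results on group actions

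**Lemma 3.1.** *Let $X=O^p(X)$ act on a finite set $\Omega$, and suppose that all its orbits on subsets of $\Omega$ have $p$-power length. If $p=2$ or $|X|$ is odd, then $X$ acts trivially.*

*Proof.* Otherwise, pass to a nontrivial orbit and then to a system of maximal blocks. We may thus assume that $X$ is a primitive permutation group of degree $n=p^a>1$.

The orbits on $2$-subsets are the edge sets of regular graphs, which are connected by primitivity. Their valencies $d_i$ have sum $n-1$, and each $nd_i/2$ is a power of $p$.

If $p=2$, each $d_i$ is a power of $2$. So some $d_i=1$, and $n=2$. If $p$ is odd, each $d_i$ is twice a power of $p$. So some $d_i=2$, and $X$ is an odd order group of automorphisms of an $n$-cycle. In both cases $X$ is a nontrivial $p$-group, a contradiction. ∎

The solvable quasiprimitive case of the next result is close to [Bo, Proposition 3.1].

**Proposition 3.2.** *Let $q\ne p$ be a prime. Let a $q'$-group $X$ act faithfully on an elementary abelian $q$-group $V$, with all orbits of $p$-power length. If $X$ is not a $p$-group, then $p$ is odd and $V\rtimes X$ has a $p$-exceptional subnormal section $\Gamma(s,r)$, with $s$ a power of $q$.*

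*Proof.* **Step 1: reductions.** We use induction on $|V||X|$. The orbit condition passes to normal subgroups, so we may assume that every proper normal subgroup of $X$ is a $p$-group. Then $X=O^p(X)$, and $X/P$ is simple, where $P=O_p(X)$. By Maschke's theorem, we may pass to a nontrivial irreducible summand of $V$ and the group induced on it. So assume that $V$ is irreducible.

If $X$ contains an involution, then $q$ is odd and the involution inverts some $v\ne0$. The orbit of $v$ then has even length. Thus $p=2$ or $|X|$ is odd.

Let $Y\trianglelefteq X$. Then $X$ permutes the homogeneous components of $V_Y$ transitively. The stabilizer of a vector stabilizes the set of components on which the vector has nonzero projection. By Lemma 3.1, $V_Y$ is homogeneous. In particular, every abelian normal subgroup of $X$ is cyclic and acts semiregularly on $V\setminus\{0\}$.

If $p=2$, then $X=O^2(X)$ centralizes each of its cyclic normal $2$-subgroups.

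**Step 2: $P$ is cyclic or $P\cong Q_8$.** Suppose that $P$ is not cyclic. Its characteristic abelian subgroups are cyclic. By P. Hall's theorem [Go, 5.4.9], $P$ is a central product $E\circ C$. Here $E$ is extraspecial or trivial, and $C$ is cyclic or is a $2$-group of maximal class and order at least $16$. In the latter case $\Phi(P)$ is cyclic and not central, contrary to Step 1. So $C$ is cyclic.

Put $P_0=\Omega_1(P)$ if $p$ is odd, and $P_0=\Omega_2(P)$ if $p=2$. Then $P_0$ is extraspecial of odd exponent $p$, or an extraspecial $2$-group, or $E\circ C_4$. Let $Z_0=Z(P_0)$. Then $P_0/Z_0$ is a symplectic space, of dimension $2m$ say. If $P_0$ is an extraspecial $2$-group, this space also carries a quadratic form.

Call a subspace *admissible* if it is the image of a subgroup $U\le P_0$ with $U\cap Z_0=1$. These are the totally singular subspaces if $P_0$ is an extraspecial $2$-group, and the totally isotropic subspaces otherwise.

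Let $U$ correspond to a maximal admissible subspace. The absolutely irreducible constituents of $V_{P_0}$ are faithful, so their Brauer characters vanish outside $Z_0$. Hence $V$ is a free $\mathbb F_qU$-module, and there is $0\ne v\in C_V(U)$. Since $C_{P_0}(v)\cap Z_0=1$, maximality gives $C_{P_0}(v)=U$. So $C_X(v)$ normalizes $U$. Therefore all $X$-orbits on maximal admissible subspaces have $p$-power length.

In the symplectic, plus and minus cases, the number of these subspaces is respectively
$$\prod_{i=1}^m(p^i+1),\qquad \prod_{i=0}^{m-1}(2^i+1),\qquad\prod_{i=2}^m(2^i+1).$$
This number is prime to $p$ if $p$ is odd, and is not divisible by $4$ if $p=2$. Since $X=O^p(X)$, some such subspace is $X$-invariant. Its preimage $U\times Z_0$ is abelian and normal, hence cyclic. So $U=1$, which forces $P=P_0\cong Q_8$.

**Step 3: $p$ is odd.** Suppose that $p=2$, and let $Z=Z(P)\le Z(X)$. If $P$ is cyclic, then $X/Z$ is simple. If $P\cong Q_8$, then $C_X(P)=Z$ and $X/Z\cong\mathsf A_4$.

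For $v\ne0$, the subgroup $C_X(v)Z$ has $2$-power index in $X$. It is proper, since otherwise $C_X(v)$ would be a proper normal subgroup of $2$-power index.

By [Gu], a nonabelian simple group with a subgroup of index $n=2^a>1$ is $\mathsf A_n$ or $\mathrm{PSL}_2(n-1)$, and the subgroup is a point stabilizer in the natural action. The same description holds for $\mathsf A_4$. So the proper subgroups of $2$-power index in $X/Z$ form a single conjugacy class $L_1/Z,\dots,L_n/Z$. Moreover, $n-1$ divides $|X|$ and $L_i=O^2(L_i)Z$.

It follows that $v\ne0$ is fixed by $O^2(L_i)$ if and only if $C_X(v)Z=L_i$. Putting $w=|C_V(O^2(L_1))|$, we obtain
$$|V|-1=n(w-1).$$
Thus $w>1$, and reduction modulo $q$ gives $q\mid n-1$. This contradicts $q\nmid|X|$.

**Step 4: conclusion.** Now $|X|$ is odd. By the Feit–Thompson theorem, $X=P\rtimes R$, where $R$ has odd prime order $r\ne p,q$. The orbit condition gives $P\ne1$. Since $P$ is cyclic and $X=O^p(X)$, the group $X$ is Frobenius with kernel $P$.

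Put $s=|C_V(R)|$. Since $C_V(P)=0$, we have $|V|=s^r$ by [I1, 15.16]. The stabilizer of each nonzero vector is one of the $|P|$ conjugates of $R$. Hence
$$s^r-1=|P|(s-1).$$
Every irreducible $P$-submodule has order greater than $|P|>|V|^{1/2}$, so $V_P$ is irreducible. Identify $V$ with $\mathbb F_{s^r}$ so that $P$ acts by multiplications and $R$ fixes $1$. Then $R$ acts by field automorphisms, and $V\rtimes X=\Gamma(s,r)$. ∎

**Lemma 3.3.** *Let $S$ be a nonabelian simple group, and let $\phi\in\mathrm{Aut}(S)$ have prime order $r\nmid|S|$. Then at least two primes divide $|S|$ but not $|C_S(\phi)|$.*

*Proof.* By the classification and the structure of outer automorphism groups [GLS, §2.5], $S={}^t\Sigma(s^r)$ is of Lie type and $\phi$ is conjugate to a field automorphism. So $|C_S(\phi)|$ divides the order of the universal group ${}^t\Sigma(s)$.

If $S$ is a Suzuki group, Zsigmondy's theorem gives primes modulo which $s$ has orders $r$ and $4r$. They divide $|S|$ but not $s^2(s-1)(s^2+1)$.

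Otherwise, let $W$ be the Weyl group of $\Sigma$. Every prime dividing $6|W|$ divides $|S|$, so $r\nmid6|W|$. Take primes modulo which $s$ has orders $r$ and $2r$. They divide $|S|$. They do not divide $|{}^t\Sigma(s)|$, since every prime divisor of this order divides $s(s^{6|W|}-1)$. ∎

## 4. Passing to a composition factor

An extension of a character of $H/(H\cap N)$ need not have $N$ in its kernel, so $(\mathrm E_p)$ does not obviously pass to quotients. This section provides a substitute.

Assume $(\mathrm E_p)$. Let $M/N$ be a nonabelian chief factor of $G$, and let $S$ be one of its simple factors. Put
$$H_1=N_H(S),\qquad C=C_H(S),\qquad B=H_1/C,\qquad A=SB\le\mathrm{Aut}(S).$$
The subgroup $J=S\cap(HN/N)$ is a Hall $\pi$-subgroup of $S$. Hence $B\cap S=J$, and $B$ is a Hall $\pi$-subgroup of $A$.

Let $d_p(S)$ be the least $n$ such that $S$ embeds in $\mathrm{PGL}_n(k)$.

**Proposition 4.1.**

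(a) *If $(G,H)$ satisfies $(\mathrm F_q)$, then $q$-elements of $J$ that are conjugate in $A$ are conjugate in $B$.*

*Now let $U$ be an irreducible $kB$-module on which $J$ acts nontrivially.*

(b) *$U$ is faithful.*

(c) *$\dim U\ge d_p(S)$.*

(d) *If $S$ has cyclic Sylow $r$-subgroups for all $r\notin\pi$, then $U$ extends to $A$.*

Step 2 and the proof of (d) below adapt an idea from [GN, Lemma 3.1], which treats primitive characters with $p\nmid|H|$.

*Proof.* Part (a) follows from Lemma 2.1(c), since an element conjugating one nontrivial element of $S$ to another normalizes $S$.

**Step 1.** *There is a group $\tilde A\ge B$, with an epimorphism $\tilde A\to A$ that is the identity on $B$ and whose kernel $\tilde N$ is a $\pi'$-group, such that $U$ extends to $\tilde A$.*

Let $S=S_1,\dots,S_m$ be the $H$-conjugates of $S$, and let $J_i=S_i\cap(HN/N)$. Inflate $U$ to $H_1$ and put
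$$V=\mathrm{Ind}_{H_1}^HU=U_1\oplus\dots\oplus U_m,\qquad U_1=U.$$
The subgroup $H\cap N$ acts trivially on $V$. The group $J_i$ acts trivially on $U_j$ for $j\ne i$, and has no trivial composition factor on $U_i$. So distinct $U_i$ have no common composition factor for $J_1\times\dots\times J_m$. It follows that $V$ is irreducible.

By $(\mathrm E_p)$, we may extend $V$ to $G$. The kernel of $N$ on $V$ contains $H\cap N$. After factoring out this kernel, we may assume that $N$ is a $\pi'$-group. We then regard the $J_i$ as subgroups of $H$.

Write $S=Y/N$ and let $L=C_Y(C)$. Since $C$ centralizes $Y/N$ and $\gcd(|C|,|N|)=1$, coprime action gives $Y=LN$. Also $J_1\le L$, because $[J_1,C]\le H\cap N=1$.

Since $J_2\cdots J_m\le C$, the group $L$ stabilizes $C_V(J_2\cdots J_m)=U$. As $H_1$ normalizes $L$, we see that $U$ is a module for $\tilde A=LH_1/C$.

Conjugation on $S$ maps $\tilde A$ onto $A$, and is the identity on $B$. The index $|\tilde A:B|$ divides the $\pi'$-number $|Y:J_1|$. The kernel $\tilde N$ meets $B$ trivially, so it is a $\pi'$-group. This proves Step 1.

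Let $\tilde S$ be the preimage of $S$ in $\tilde A$, and let $K$ be the kernel of $\tilde A$ on $U$. If $K\not\le\tilde N$, then $\tilde S\le K\tilde N$. In that case $\tilde S$ acts on $U$ as a $\pi'$-group, and $J$ acts trivially. Hence $K\le\tilde N$, which proves (b).

**Step 2.** *The irreducible constituents of $U_{\tilde N}$ have dimension $1$.*

Since $p\nmid|\tilde N|$, we may view a constituent as a character $\theta\in\mathrm{Irr}(\tilde N)$. Let $U_\theta$ be its homogeneous component, let $I$ be its stabilizer in $\tilde A$, and let $T=B\cap I$. Since $U$ is irreducible for $B$, we have $\tilde A=BI$ and $U_B=\mathrm{Ind}_T^BU_\theta$. In particular, $U_\theta$ is irreducible for $T$.

By [I1, 8.16], $\theta$ extends to some $\hat\theta\in\mathrm{Irr}(\tilde NT)$. By [Na, 8.20], the Brauer character of $\tilde NT$ on $U_\theta$ is the product of the reduction of $\hat\theta$ and a Brauer character of $\tilde NT/\tilde N$. Thus $\hat\theta_T$ is irreducible. So $\theta(1)$ divides both $|T|$ and $|\tilde N|$, and $\theta(1)=1$.

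*Proof of (c).* If $S$ permutes the homogeneous components of $U_{\tilde N}$ nontrivially, it has a faithful permutation module of dimension at most $\dim U$. Otherwise, Step 2 gives homomorphisms $S\to\mathrm{PGL}(U_\theta)$. They are not all trivial, since $[\tilde S,\tilde S]\not\le K$.

*Proof of (d).* Each Sylow subgroup of $I/\tilde N$ is cyclic or has order prime to $|\tilde N|$. So $\theta$ extends to a linear character $\mu$ of $I$, by [I1, 8.16, 11.22, 11.31]. Replacing $\mu$ by its $\pi'$-part, we may assume that it has $\pi'$-order. Then $\mu_T=1$, and we may regard $\mu$ as a $kI$-module. The module $\mathrm{Ind}_I^{\tilde A}(U_\theta\otimes\mu^{-1})$ is trivial on $\tilde N$, and its restriction to $B$ is $U$ by Mackey's formula. ∎

## 5. Simple groups

We count the Tits group as sporadic, and write $\mathrm{PSL}^-=\mathrm{PSU}$.

**Hall subgroups.** The Hall subgroups of simple groups were classified by Hall, Thompson, Gross, Revin and Vdovin; see [VR, Appendix 1] and [RV]. We read off two facts from these lists. Let $1<J<S$ be a Hall subgroup of a nonabelian simple group.

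**(H1)** If $J$ has no nontrivial solvable normal subgroup, then $(S,J)$ is one of the following:

- $(\mathsf A_r,\mathsf A_{r-1})$, with $r\ge7$ prime;
- $(M_{11},\mathsf A_6.2)$, $(M_{23},M_{22})$ or $(M_{23},\mathrm{PSL}_3(4).2)$;
- $(\mathrm{PSL}_2(s),\mathsf A_5)$, with $s\ge11$ odd;
- $(\Omega_7(s),\mathrm{Sp}_6(2))$, $(\mathrm P\Omega_8^+(s),\Omega_8^+(2))$ or $(G_2(s),G_2(2))$, with $s\ge5$.

In the last two items, $s$ is prime to $|J|$.

**(H2)** Suppose that $S$ is alternating or sporadic, that $|J|$ has exactly two prime divisors, and that $O_2(J)=1$. Then $S$ is sporadic, and either $|J|$ is odd or $(S,J)=(M_{11},3^2{:}SD_{16})$.

**Minimal degrees.** For $p\nmid s$, the Landazuri–Seitz bounds [KL, Table 5.3.A] imply the following.

| $S$ | lower bound for $d_p(S)$ |
|---|---|
| $\mathrm{PSL}_2(s)$, $s\ge11$ odd | $(s-1)/2$ |
| $\mathrm{PSL}^\pm_n(s)$, $n=3$ or $n\ge5$, except $\mathrm{PSL}_3(2)$ and $\mathrm{PSL}_3(4)$ | $(s^n-s)/(s+1)$ |
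| $\mathrm P\Omega^\pm_{2n}(s)$, $n\ge5$ | $s^n$ |
| $E_6^\pm(s)$ | $s^9$ |
| $\Omega_7(s)$, $\mathrm P\Omega_8^+(s)$, $G_2(s)$, ${}^2G_2(s)$, with $s\ge5$ | $120$ |

Classes and character degrees of individual groups are taken from [At, JLPW]. The values $d_p(S)$ for sporadic groups are taken from [Ja].

**Proposition 5.1.** *In the setting of Section 4, suppose that $J\ne S$ and that $J$ is not a $p$-group. Then $S\cong\mathrm{PSL}_2(s)$ is $p$-exceptional of type (I), and $J$ is a Borel subgroup.*

*Proof.* References to (a)–(d) are to Proposition 4.1. Part (a) applies to all primes $q\ne p$, by Lemma 2.1(a).

Since $J\not\le O_p(B)$, some irreducible $kB$-module is nontrivial on $J$. It is faithful by (b), so $O_p(B)=1$. Let $Q$ be a minimal normal subgroup of $B$ contained in $J$. By (b), $J$ acts trivially on every irreducible $k[B/Q]$-module. Thus
$$O_p(J)=1\quad\text{and}\quad J/Q\text{ is a }p\text{-group}.\tag{1}$$

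We also have the following bound:
$$\text{if }Z(J)=1\text{ and }\mathrm{Aut}(J)\text{ embeds in }\mathrm{GL}_d(\mathbb C),\text{ then }d_p(S)\le d.\tag{2}$$
Indeed, pull the representation back to $B$ and reduce it modulo $p$. Some composition factor is nontrivial on $J$, because $J$ is not a $p$-group. Now apply (c).

**Case 1: $Q$ is nonabelian.** By (1), $J$ has trivial solvable radical. We exclude each pair in (H1).

*Suppose that $S=\mathsf A_r$.* Then $(A,B)$ is $(\mathsf A_r,\mathsf A_{r-1})$ or $(\mathsf S_r,\mathsf S_{r-1})$. We have $p\ne r$ because $r\notin\pi$, and (d) applies. The nontrivial composition factor of the natural permutation module of $B$ has dimension at most $r-2$, and it extends to $A$.

However, for $p\ne r$, nontrivial irreducible $k\mathsf A_r$-modules have dimension at least $r-1$ unless $(r,p)=(7,2)$. See [KL, §5.3] for $r\ge11$ and [JLPW] for $r=7$. In characteristic $2$, the group $\mathsf A_6$ has an irreducible module of dimension $8$ and $\mathsf A_7$ does not. Likewise $\mathsf S_6$ has one of dimension $16$ and $\mathsf S_7$ does not. This contradicts (d).

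*Suppose that $S=M_{11}$.* Then $B=J=\mathsf A_6.2$, and $p=2$ by (1). Since $\mathsf A_6$ has an irreducible module of dimension $4$, part (c) gives $d_2(S)\le8$. But $d_2(M_{11})=10$.

*Suppose that $S=M_{23}$.* Then $B=J$, and we claim that $p=2$. For $J=\mathrm{PSL}_3(4).2$ this follows from (1). For $J=M_{22}$ it follows from (a), since $M_{22}$ has two classes of elements of order $4$ and $M_{23}$ has one.

So $J$ has an irreducible module of dimension $8$, $10$ or $16$, which extends to $S$ by (d). But the only irreducible $2$-Brauer degrees of $M_{23}$ below $44$ are $1$ and $11$.

*Suppose that $S$ is of Lie type.* The defining characteristic is not in $\pi$, so $p\nmid s$. For $J=\mathsf A_5$, $\mathrm{Sp}_6(2)$, $\Omega_8^+(2)$, $G_2(2)$, we can apply (2) with $d=4,7,28,7$ respectively. Each contradicts the table.

**From now on, $Q$ is an elementary abelian $q$-group.** By (1), $q\ne p$ and $J=Q\rtimes P$, where $Q\in\mathrm{Syl}_q(S)$, $P\in\mathrm{Syl}_p(S)$ and $C_P(Q)=1$. Thus $P$ embeds in
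$$X=N_S(Q)/C_S(Q).$$
By (a), the orbits of $N_A(Q)$ on $Q$ are the $B$-orbits. So the orbit lengths of $X$ are $\pi$-numbers dividing $|S:Q|$. Hence
$$\text{every orbit of }X\text{ on }Q\text{ has length dividing }|P|.\tag{3}$$
By Burnside's transfer theorem $X\ne1$, so $P\ne1$. Since $Q$ is abelian, $N_S(Q)$ controls fusion in $Q$. Therefore (3) gives:
$$\text{if }p\text{ and }q\text{ are odd, then no element of order }q\text{ is real in }S.\tag{4}$$
Finally, every irreducible $kB$-module has dimension at most $|B:Q|$. By (c),
$$d_p(S)\le|P|\,|A:S|.\tag{5}$$

**Case 2: $q=2$.** By the classification of simple groups with abelian Sylow $2$-subgroups (see [Wa]), $S$ is one of
$$\mathrm{SL}_2(2^f),\qquad \mathrm{PSL}_2(s)\ \ (11\le s\equiv\pm3\bmod 8),\qquad J_1,\qquad {}^2G_2(s)\ \ (s\ge27).$$
In each case $X$ is transitive on $Q\setminus\{1\}$, so $|Q|-1$ is a power of $p$. For $\mathrm{SL}_2(2^f)$ this gives the desired conclusion.

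In the second case, $p=3$ and $J\cong\mathsf A_4$. Then $3\nmid s$ because $|S|_3=3$, and (2) gives $d_3(S)\le3$, contrary to the table.

In the last two cases, $p=7$ and $J\cong2^3{:}7$. Since $\mathrm{Aut}(J)\cong\mathrm{A\Gamma L}_1(8)$, (2) gives $d_7(S)\le7$. This contradicts the table and the value $d_7(J_1)=31$.

**Case 3: $q$ is odd and $S$ is alternating or sporadic.** Here $O_2(J)=1$, so (H2) applies. If $p=2$, then $S=M_{11}$ and $B=J$ has a faithful permutation module of dimension $9<d_2(S)$. This contradicts (c).

So $p$ is odd, $S$ is sporadic, and $A=S$ because $2\notin\pi$. The character tables [At] show that (4) forces $|Q|=q$ and $|X|=(q-1)/2$. By (3), we then have $|S|_p=(q-1)/2$. This leaves only
$$(q,|P|)\in\{(11,5),(23,11),(47,23),(59,29)\}.$$
Now (5) gives $d_p(S)\le p$. But by [Ja], $d_p(S)\ge10$ in the first case and $d_p(S)\ge22$ in the second. In the last two cases, $S$ is the Baby Monster or the Monster and $d_p(S)>200$. This is a contradiction.

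**Case 4: $q$ is odd and $S$ is of Lie type in characteristic $\ell\in\{p,q\}$.** A proper subgroup containing a Sylow $\ell$-subgroup lies in a proper parabolic subgroup, by Tits' lemma [Se, (1.6)]. Hence $O_\ell(J)\ne1$, and $\ell=q$ by (1).

Since $Q$ is abelian, $S=\mathrm{PSL}_2(s)$ with $s=|Q|$. By (3), $(s-1)/2$ is a power of $p$ and $J=N_S(Q)$. The Sylow subgroup $P$ of $S$ is cyclic, so $p$ is odd. This is the desired conclusion.

**Case 5: $q$ is odd and $S$ is of Lie type in characteristic $\ell\notin\{p,q\}$.** Write $S=\mathbf G^F/Z$, where $\mathbf G$ is simple and simply connected, $F$ is a Steinberg endomorphism and $Z=Z(\mathbf G^F)$. Let $W$ be the Weyl group of $\mathbf G$, and let $s=\ell^f$ be the field parameter. We first show that
$$q\nmid|Z|\quad\text{and}\quad P\text{ is isomorphic to a section of }W.\tag{6}$$

The odd torsion primes of $\mathbf G$ are $3$ in types $F_4,E_6,E_7,E_8$, and $5$ in type $E_8$. The corresponding Sylow subgroups of $S$ are nonabelian [GLS, §4.10]. So $q$ is not a torsion prime.

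Suppose that $q\mid|Z|$. Then $S=\mathrm{PSL}_n^\epsilon(s)$ with $q\mid\gcd(n,s-\epsilon)$. A Sylow $q$-subgroup of the monomial subgroup is nonabelian modulo scalars unless $n=3$ and $(s-\epsilon)_3=3$. In that case $Q$ has order $9$ and has an extraspecial preimage in $\mathbf G^F$, so $X\le\mathrm{SL}_2(3)$. Hence $p=2$ and $|P|\le8$. But then $s$ is odd and $16$ divides $|S|$, a contradiction.

So we may identify $Q$ with a subgroup of $\mathbf G^F$. Since $q\neq \ell$ is not a torsion prime, every elementary abelian $q$-subgroup of $\mathbf G$ lies in a maximal torus [St, 2.28]. Let $\mathbf T$ be such a torus for $Q$. The maximal tori of $C_{\mathbf G}(Q)^\circ$ are conjugate, so every automorphism of $Q$ induced by $\mathbf G$ is induced by $N_{\mathbf G}(\mathbf T)$. This proves (6).

*Suppose that $p=2$,* so that $s$ is odd. For ${}^2G_2(s)$ we have $|P|=8>|W|_2$. The group ${}^3D_4(s)$ has elements of order $8$, while $W(D_4)$ has none. Both contradict (6).

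In the other types, let $d_1,\dots,d_m$ be the degrees of $W$. Then
$$|S|_{\ell'}=\frac1{|Z|}\prod_{i=1}^m(s^{d_i}-\epsilon_i),\qquad |W|=\prod_{i=1}^m d_i,\qquad |Z|\le m+1,$$
with $\epsilon_i=\pm1$. If $d_i$ is even then $\epsilon_i=1$, except for one factor $s^m+1$ in type ${}^2D_m$ with $m$ even, where $|Z|=2$.

We have $(s^d-1)_2\ge4\,(d)_2$ for even $d$, and $(s^d\pm1)_2\ge2$ for all $d$. So $|S|_2/|W|_2$ is at least $4^{m-1}/m$ in type ${}^2D_m$ with $m$ even, and at least $2^{m+1}/(m+1)$ otherwise. Both bounds exceed $1$, contrary to (6).

*Suppose that $p$ is odd,* so that $2\notin\pi$ and $|A:S|$ is odd. If $-1\in W$, every semisimple element of $\mathbf G^F$ is conjugate to its inverse in $\mathbf G$. Its centralizer is connected, so by the Lang–Steinberg theorem it is real in $\mathbf G^F$. This contradicts (4).

Three families remain. We use $(n!)_p\le p^{(n-1)/(p-1)}\le3^{(n-1)/2}$.

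If $S=E_6^\epsilon(s)$, then (5) and (6) give $d_p(S)\le81\cdot3f<s^9$. If $S=\mathrm P\Omega^\epsilon_{2n}(s)$ with $n\ge5$ odd, they give $d_p(S)\le3^{(n-1)/2}f<s^n$. Both contradict the table.

Finally, let $S=\mathrm{PSL}_n^\epsilon(s)$ with $n\ge3$. Its monomial subgroup has order $(s-\epsilon)^{n-1}n!/|Z|$, while $|S|_p\le(n!)_p$ by (6). Hence $p\nmid s-\epsilon$. So $|Z|$ is a $\pi'$-number, and $|A:S|$ divides $f$. Thus
$$d_p(S)\le3^{(n-1)/2}f.$$
If $n\le4$, then $|P|=3$, so $9\nmid|S|$. This excludes $n=4$ and $\mathrm{PSL}_3(4)$. If $S=\mathrm{PSL}_3(2)\cong\mathrm{PSL}_2(7)$, then $q=7$ and Case 4 applies. In all other cases the table gives
$$d_p(S)\ge s(s-1)>3f\qquad(n=3,\ s\ge3),$$
$$d_p(S)\ge s^{n-4}(s-1)(s^2+1)\ge 2^{n-5}\cdot10f>3^{(n-1)/2}f\qquad(n\ge5).$$
This contradiction completes the proof. ∎

## 6. Proofs of the main results

Let $\pi$ be the set of primes dividing $|H|$. In proving the equivalences of Theorems A and B, we may assume that $p\in\pi$, by the Guralnick–Navarro theorem.

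**Proof of Theorem B.** The last assertion is Lemma 2.3.

Suppose that $(\mathrm C_p)$ holds. Then $G/K\cong H/O_p(H)$, which gives $(\mathrm E_p)$. By Lemma 2.1(b), $O^\pi(X)$ is a $\sigma'$-group for every section $X$ of $G$. By Lemma 2.3, there is no $p$-obstruction.

Now suppose that $(\mathrm E_p)$ holds and $(\mathrm C_p)$ fails. We must find a $p$-obstruction. Choose $N\trianglelefteq G$ maximal such that $(\mathrm C_p)$ fails in $\bar G=G/N$, and put $D=O^\pi(\bar G)$. By Lemma 2.1(b) and maximality:

- $\bar G$ has a unique minimal normal subgroup $\bar M$, and $\bar M\le D$;
- $D/\bar M$ is a $\sigma'$-group, while $\bar M$ is not.

Note that $D=O^\pi(D)=O^p(D)$. By Lemma 2.1, $(\bar G,\bar H)$ satisfies $(\mathrm F_q)$ for all $q\in\sigma$. If $\bar M$ is a $\pi$-group, then $\bar M\le\bar H$, and therefore
$$|D:C_D(x)|\text{ is a }\pi\text{-number for every }q\text{-element }x\in\bar M\text{ with }q\in\sigma.\tag{7}$$

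*Suppose that $\bar M$ is abelian.* It is then a normal Sylow $q$-subgroup of $D$, for some $q\in\sigma$. Write $D=\bar M\rtimes X_0$ and put $X=X_0/C_{X_0}(\bar M)$, a $\sigma'$-group. The nontrivial quotient $\bar M\rtimes X$ of $D$ is not a $\pi$-group, so $X$ is not a $p$-group. By (7), all orbits of $X$ on $\bar M$ have $p$-power length.

Proposition 3.2 gives a $p$-exceptional subnormal section $\Gamma(s,r)$, with $s$ a power of $q$. Since $r\ne p$ divides $|X|$, we have $r\notin\pi$. So this section is a $p$-obstruction.

*Suppose that $\bar M=S_1\times\dots\times S_m$ is a nonabelian $\pi$-group,* with the $S_i$ simple. Then $2\in\pi$, so $p=2$ or $|D/\bar M|$ is odd. Fix $q\in\sigma$ dividing $|S_1|$. Every subset of $\{S_1,\dots,S_m\}$ is the support of some $q$-element $x\in\bar M$. Its stabilizer in $D$ contains $C_D(x)\bar M$, so it has $p$-power index by (7). By Lemma 3.1, $D$ normalizes each $S_i$.

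Choose $\phi\in D$ of prime order $r\notin\pi$. Since $C_{\bar G}(\bar M)=1$, the element $\phi$ acts nontrivially on some $S_i$. Let $x\in S_i$ have any prime order different from $p$. By (7), $C_D(x)$ contains a Sylow $r$-subgroup of $D$, so $\phi$ centralizes a $D$-conjugate of $x$. Hence every prime divisor of $|S_i|$ other than $p$ divides $|C_{S_i}(\phi)|$. This contradicts Lemma 3.3.

*In the remaining case,* a simple factor $S$ of $\bar M$ is nonabelian, and is neither a $\pi$-group nor a $\sigma'$-group. By Proposition 5.1, $S$ is a $p$-obstruction of type (I). ∎

**Proof of Theorem A.** A normal complement gives a retraction $G\to H$, and hence $(\mathrm E_p)$ and $(\mathrm F_p)$.

Conversely, assume $(\mathrm E_p)$ and $(\mathrm F_p)$. By Theorem B and Lemma 2.2, it suffices to show that there is no $p$-obstruction.

*Suppose there is one of type (II).* By Lemma 2.3, $G$ has a nonabelian section $Y/Y_0\cong C_{p^a}\rtimes C_r$ with $r\notin\pi$. Let $Y_1/Y_0$ be its Sylow $p$-subgroup. By the Frattini argument, some $r$-element $g\in Y$ normalizes a Sylow $p$-subgroup of $Y_1$ and acts nontrivially on $Y_1/Y_0$.

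Let $P$ be a minimal $g$-invariant $p$-subgroup with $PY_0=Y_1$. Maschke's theorem, applied to $P/\Phi(P)$, shows that $P$ is cyclic. After conjugating, we may assume that $P\le H$. By $(\mathrm F_p)$, every automorphism of the cyclic group $P$ induced by $G$ is induced by $H$, and so has $\pi$-order. But $g$ acts nontrivially on $P$, a contradiction.

*Suppose there is one of type (I).* It is isomorphic to a simple factor $S$ of a chief factor of $G$. We use the notation of Section 4. By Proposition 5.1, $J$ is a Borel subgroup of $S=\mathrm{PSL}_2(s)$.

A generator of a Sylow $p$-subgroup of $J$ is inverted in $S$. By Proposition 4.1(a), it is inverted by an element of $B$. Thus $2\in\pi$, so $|J|$ is even and $s=2^f$.

The normalizer of $J$ in $\mathrm{Aut}(S)$ acts on $J/O_2(J)\cong C_{s-1}$ by powers of the squaring map. Hence $2^f-1$ divides $2^j+1$ for some $0\le j<f$. This forces $f=2$ and $j=1$, so $p=3$ and $(A,B)=(\mathsf S_5,\mathsf S_4)$.

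By Proposition 4.1(d), a $3$-dimensional irreducible $k\mathsf S_4$-module extends to $\mathsf S_5$. A $5$-cycle acts nontrivially on it and is conjugate to all its nontrivial powers, so it has four distinct eigenvalues. This is impossible. ∎

**Proof of Corollary C.** Part 1 is Theorem B for $p=2$. Part 3 follows from Theorem A, because $(\mathrm E_{p_2})$ implies $(\mathrm F_{p_1})$ by the proof of Lemma 2.1(a).

For part 2, it suffices to show that each $p$-obstruction has a prime divisor outside $\{p,q\}$ that divides $p-1$, since such a prime divides $|G:H|$. In type (II) take $r$, by Lemma 2.3. In type (I) with $s$ odd take $2$. In type (I) with $s=2^f$, the equation $2^f-1=p^a$ forces $a=1$. Since $p\ne3$, the exponent $f$ is odd, so $3$ divides both $p-1$ and $s+1$. In this case take $3$. ∎
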